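# A short proof of the Dong–Kim theorem on elliptic equations with partially BMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Kim proved $W^1_p$ solvability, $1<p<\infty$, for divergence form elliptic equations whose leading coefficients are measurable in one variable and have small mean oscillation in the others. We give a short proof of this theorem. We split the solution by frequency in the regular variables. One weighted energy inequality controls the high frequencies, and the fundamental theorem of calculus controls the low ones. No comparison problem is solved and no elliptic regularity theorem is used. The only $L_p$ theorem we quote is the Hardy–Littlewood maximal inequality.

## 1. Introduction

### The theorem

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$ and fix $0<\delta<1\le K$. Call a real measurable matrix field $A$ on $\mathbb R^d$ *admissible* if $|A_{ij}|\le K$ and $A\xi\cdot\xi\ge\delta|\xi|^2$ for all $\xi\in\mathbb R^d$. Symmetry is not assumed. Let
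$$Lu=\operatorname{div}(A\,Du+au)+b\cdot Du+cu,$$
where $A$ is admissible and $a_i,b_i,c$ are measurable and bounded by $K$. Put
$$\Gamma_r(z)=(z_1-r,z_1+r)\times B'_r(z'),\qquad A^{z,r}(x_1)=\frac1{|B'_r|}\int_{B'_r(z')}A(x_1,y')\,dy',$$
where $B'_r(z')$ is a ball in $\mathbb R^{d-1}$. The partial BMO condition is
$$\frac1{|\Gamma_r|}\int_{\Gamma_r(z)}|A_{ij}-A^{z,r}_{ij}|\,dx\le\gamma\qquad\text{for all } i,j,\ z\in\mathbb R^d,\ 0<r\le R_0. \tag{H}$$

The following is the main theorem of [5] (Theorem 2.2; we use the arXiv numbering).

**Theorem 1.** *Let $1<p<\infty$ and $R_0>0$. There are constants $\gamma,N>0$ depending only on $d,p,\delta,K$, and $\lambda_0\ge0$ depending also on $R_0$, such that under (H) the following hold for all $f,g_1,\dots,g_d\in L_p(\mathbb R^d)$.*

*(i) If $\lambda\ge\lambda_0$ and $u\in W^1_p(\mathbb R^d)$ solves $Lu-\lambda u=\operatorname{div}g+f$, then*
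$$\lambda\|u\|_p+\sqrt\lambda\,\|Du\|_p\le N\big(\sqrt\lambda\,\|g\|_p+\|f\|_p\big).$$

*(ii) For every $\lambda>\lambda_0$ this equation has a unique solution $u\in W^1_p(\mathbb R^d)$.*

*(iii) If $A=A(x_1)$ and $a=b=0$, $c=0$, one can take $\lambda_0=0$.*

### Previous proofs

The class (H) was introduced by Kim and Krylov [8] for nondivergence equations. I know of three routes to estimates of this kind in divergence form.

1. **The original proof** [5] follows Krylov's sharp function method [10]. It uses the De Giorgi–Nash–Moser theorem for $D_{x'}u$. For $D_1u$ it uses an anisotropic rescaling, a change of variables, the $L_p$ theory of the Laplacian, and Krylov's generalized Fefferman–Stein theorem [11].

2. **Dong and Kim's second proof** [6] is the simplest I know; the survey [4] describes it as greatly simplifying the first. It proves Hölder estimates for $D_{x'}u$ and $(A\,Du)_1$ when $A=A(x_1)$ and the equation is homogeneous, by iterating Caccioppoli's inequality and applying Sobolev embeddings. These give mean oscillation estimates, to which the generalized Fefferman–Stein theorem is applied. The mean oscillation scheme remains in current use; see [9, Appendix A].

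3. **Byun and Wang** [1] use the method of Caffarelli and Peral [2]. They combine a Lipschitz estimate for homogeneous solutions with comparison problems and a Vitali covering argument for level sets.

All three compare $u$ with a solution of a homogeneous equation with frozen coefficients, and so need a regularity theory for that equation. This theory goes back to Chipot, Kinderlehrer and Vergara-Caffarelli [3]; see also Li and Nirenberg [12].

### What is new

The theorem is not new. The contribution is a proof that needs neither the comparison solution nor its regularity theory.

Let $A=A(x_1)$, and let $S$ be a smooth cutoff to low frequencies in $x'$. Then $v=u-Su$ solves an equation of the same form as $u$. Since $v$ has no low frequencies, it satisfies a Poincaré inequality with a small constant. The error term in the localized energy inequality for $v$ can therefore be absorbed at once. The other piece, $Su$, is already smooth in $x'$, so estimating it is a one-variable matter. To my knowledge this argument, which proves Lemma 2 below, is new.

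| Task | Previous proofs | This proof |
|---|---|---|
| Split $u$ | Solve an auxiliary problem for each ball | $u=Su+(u-Su)$ |
| Bound the regular part | Iterated Caccioppoli and Sobolev inequalities, or De Giorgi's theorem | Integrate in $x_1$ |
| Bound the remainder | Energy inequality | Energy inequality |
| Treat $\lambda u$ and scales above $R_0$ | Agmon's extra variable and a partition of unity, as in [5] | The same energy inequality |
| Pass to $L_p$ | Maximal theorem, plus a sharp function theorem or a covering argument | Maximal theorem, plus Fubini's theorem |

Several ingredients are borrowed. Using the equation to differentiate $(A\,Du)_1$ in $x_1$ comes from [3, 12, 6]. Freezing coefficients with Hölder's inequality is as in [10, 5]. Measuring oscillation against an approximate identity is familiar in harmonic analysis; see Martell [13]. Lemma 3 is a relative of the real-variable lemmas in [2, 11, 14], and we prove it in full.

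Sections 2–4 contain the whole proof of Theorem 1. Section 5 derives the boundary value results by the usual arguments. The mixed-norm extensions in [5] are not treated.

### Notation

The letter $N$ denotes constants depending only on $d,p,\delta,K$, unless stated otherwise. If $d=1$, read $A^{z,r}=A$ and take the operators $S_\varepsilon$ below to be the identity.

Let $M$ be the centered Hardy–Littlewood maximal operator. We use that $|\psi|\le M\psi$ a.e. and that $\|M\psi\|_s\le N(d,s)\|\psi\|_s$ for $s>1$ [15, Chapter I]. For a ball $B=B_r(z)$ put
$$\omega(x)=(1+|x|)^{-d-1},\qquad \langle\psi\rangle_B=\int_{\mathbb R^d}\psi(z+rx)\,\omega(x)\,dx .$$
The weight satisfies
$$|D\omega|\le(d+1)\,\omega,\qquad \omega(x+y)\le(1+|y|)^{d+1}\omega(x). \tag{1}$$
Summing over dyadic annuli centered at $y$ gives
$$\langle|\psi|\rangle_B\le N(d)\,M\psi(y)\qquad\text{for every } y\in\overline B. \tag{2}$$

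With $\mu=\sqrt\lambda>0$ and $h=f/\mu$, the equation without lower-order terms reads
$$\operatorname{div}(A\,Du-g)=\mu(\mu u+h). \tag{3}$$
Throughout,
$$U=|Du|+\mu|u|,\qquad G=|g|+|h|.$$

## 2. The local estimate

**Lemma 2.** *There are $\nu,C\ge1$, depending only on $d,\delta,K$, with the following property. Let $2\le p<\infty$, let $A$ be admissible, and let $u\in W^1_p$ and $g,h\in L_p$ satisfy (3) in $\mathbb R^d$. Let $B=B_r(z)$. If either $\mu r\ge\nu$ or $A=A(x_1)$, then*
$$\frac1{|B|}\int_B\big(U-C\langle U\rangle_B\big)_+^2\,dx\le C\langle G^2\rangle_B .$$

*Proof.* Replace $u$ by $r^{-1}u(z+rx)$, replace $\mu$ by $\mu r$, and evaluate $A,g,h$ at $z+rx$. This reduces the lemma to $B=B_1(0)$. Write $\|\psi\|_\omega^2=\int|\psi|^2\omega\,dx$. The constants in this proof do not depend on $p$.

**Step 1: the energy inequality.** Since $\omega\in L_1\cap L_\infty$, (1) and Hölder's inequality show that $u\omega\in W^1_{p'}$. Testing (3) with $u\omega$ and using (1), we get
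$$\delta\|Du\|_\omega^2+\mu^2\|u\|_\omega^2\le\|g\|_\omega\|Du\|_\omega+\mu\|h\|_\omega\|u\|_\omega+N\big(\|Du\|_\omega+\|g\|_\omega\big)\|u\|_\omega .$$
By Young's inequality there is $N_0\ge1$ such that
$$\|U\|_\omega\le N_0\big(\|u\|_\omega+\|G\|_\omega\big). \tag{4}$$

Set $\nu=2N_0$. If $\mu\ge\nu$, then $N_0\|u\|_\omega\le\frac12\|U\|_\omega$, and so $\|U\|_\omega\le2N_0\|G\|_\omega$. This proves the lemma in that case, because $\omega\ge2^{-d-1}$ on $B$. From now on $\mu<\nu$ and $A=A(x_1)$.

**Step 2: high frequencies.** Fix a real Schwartz function $\phi$ on $\mathbb R^{d-1}$ with $\hat\phi(\xi)=1$ for $|\xi|\le1$ and $\hat\phi(\xi)=0$ for $|\xi|\ge2$. In particular $\int\phi=1$. For $0<\varepsilon\le1$ let
$$S_\varepsilon\psi(x)=\int_{\mathbb R^{d-1}}\phi(y')\,\psi(x_1,x'-\varepsilon y')\,dy'.$$
By (1), $\|\psi(\cdot-y)\|_\omega\le(1+|y|)^{(d+1)/2}\|\psi\|_\omega$. Also $\psi-\psi(\cdot-y)=\int_0^1y\cdot D\psi(\cdot-sy)\,ds$. Minkowski's inequality therefore gives $N_1=N_1(d)\ge1$ such that
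$$\|S_\varepsilon\psi\|_\omega\le N_1\|\psi\|_\omega,\qquad \|\psi-S_\varepsilon\psi\|_\omega\le N_1\varepsilon\|D\psi\|_\omega. \tag{5}$$

Fix $\varepsilon=1/(4N_0N_1)$ and put
$$S=S_\varepsilon,\qquad w=Su,\qquad v=u-w,\qquad V=|Dv|+\mu|v|.$$
Since $\hat\phi(2\varepsilon\xi)\big(1-\hat\phi(\varepsilon\xi)\big)\equiv0$, we have $S_{2\varepsilon}v=0$. So (5) yields
$$\|v\|_\omega=\|v-S_{2\varepsilon}v\|_\omega\le\frac1{2N_0}\|Dv\|_\omega .$$
The operator $S$ is bounded on $L_p$, and it commutes with derivatives and with multiplication by $A(x_1)$. Hence $v$ solves (3) with data $g-Sg$ and $h-Sh$. Applying (4) to $v$ gives $\|V\|_\omega\le\frac12\|V\|_\omega+N\|G\|_\omega$, that is,
$$\|V\|_\omega\le N\|G\|_\omega. \tag{6}$$

**Step 3: low frequencies.** Let $F=A\,Du-g$, so that $|F|\le N(U+G)$. Consider
$$Z=(\mu w,\,D_2w,\dots,D_dw,\,SF_1)=S(\mu u,\,D_2u,\dots,D_du,\,F_1).$$
The $x_1$-derivatives of its components are
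$$D_1(\mu w)=\mu SD_1u,\qquad D_1D_kw=D_kS\,D_1u\quad(k\ge2),$$
and, by (3),
$$D_1SF_1=\mu S(\mu u+h)-\sum_{k\ge2}D_kS\,F_k .$$
The operators $S$ and $D_kS$, $k\ge2$, are convolutions in $x'$ with fixed Schwartz functions, and $\mu<\nu$. Thus
$$|Z(x)|+|D_1Z(x)|\le N\int_{\mathbb R^{d-1}}\frac{(U+G)(x_1,y')}{(1+|x'-y'|)^{d+1}}\,dy'\qquad\text{a.e.}$$
If $|x_1|,|x'|<1$, then $(1+|x'-y'|)^{-d-1}\le3^{d+1}\omega(x_1,y')$. For a.e. $x'$ the function $Z(\cdot,x')$ lies in $W^1_p(\mathbb R)$. The fundamental theorem of calculus now gives, for a.e. $x\in B$,
$$|Z(x)|\le\int_{-1}^1\big(|Z|+|D_1Z|\big)(s,x')\,ds\le N\langle U+G\rangle_B .$$

The remaining derivative $D_1w$ is recovered from
$$A_{11}D_1w=SF_1+Sg_1-\sum_{k\ge2}A_{1k}D_kw,\qquad A_{11}\ge\delta .$$
Since $u=w+v$, we conclude that
$$U\le N\langle U\rangle_B+N\langle G\rangle_B+N|Sg_1|+V\qquad\text{a.e. in }B.$$
The last three terms have $L_2(B)$ norm at most $N\|G\|_\omega$, by the Cauchy–Schwarz inequality, (5) and (6) respectively. As $\|G\|_\omega^2=\langle G^2\rangle_B$, the lemma follows. ∎

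## 3. From balls to $L_p$

**Lemma 3.** *Let $2<p<\infty$ and $C\ge1$, and let $U,H\in L_p(\mathbb R^d)$ be any nonnegative functions. Suppose that for every ball $B=B_r(z)$,*
$$\frac1{|B|}\int_B\big(U-C\langle U\rangle_B\big)_+^2\,dx\le H(z)^2 .$$
*Then $\|U\|_p\le N(d,p,C)\|H\|_p$.*

*Proof.* Fix $t>0$. The set $O=\{MU>t\}$ is open and has finite measure. Let $\rho(z)=\operatorname{dist}(z,\mathbb R^d\setminus O)$, and for $z\in O$ let $B^z=B_{\rho(z)}(z)$. The closure of $B^z$ contains a point where $MU\le t$. By (2), $C\langle U\rangle_{B^z}\le C_1t$ with $C_1=C_1(d,C)\ge1$. Therefore
$$\frac1{|B^z|}\int_{B^z}(U-C_1t)_+^2\,dx\le H(z)^2\qquad(z\in O). \tag{7}$$

If $x\in O$ and $|z-x|<\rho(x)/2$, then $\rho(x)/2<\rho(z)<3\rho(x)/2$. In particular $z\in O$ and $x\in B^z$. Hence
$$\int_O\frac{\mathbf 1_{B^z}(x)}{|B^z|}\,dz\ge3^{-d}\qquad(x\in O).$$
Integrate (7) over $z\in O$ and use Fubini's theorem. Since $U\le t$ a.e. outside $O$, we obtain
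$$\int_{\mathbb R^d}(U-C_1t)_+^2\,dx\le3^d\int_{\{MU>t\}}H^2\,dx .$$
Multiply by $t^{p-3}$ and integrate over $t>0$. With Hölder's inequality and the maximal theorem, this gives
$$\|U\|_p^p\le N\int H^2(MU)^{p-2}\,dx\le N\|H\|_p^2\,\|U\|_p^{p-2},$$
where $N=N(d,p,C)$. Since $\|U\|_p<\infty$, the lemma follows. ∎

## 4. Proof of Theorem 1

**Proposition 4.** *Let $2\le p<\infty$. There is $\kappa=\kappa(d,p,\delta,K)\ge1$ with the following property. Suppose that $A$ is admissible, that (H) holds with $\gamma=\kappa^{-d-1}$, and that $\mu\ge\nu\kappa/R_0$. Then every solution $u\in W^1_p$ of (3) with $g,h\in L_p$ satisfies $\|U\|_p\le N\|G\|_p$.*

*Proof.* For $p=2$, test (3) with $u$. Now let $p>2$ and $q=(p+2)/2$. The constants $N$ below do not depend on $\kappa$.

Given $B=B_r(z)$, put $\bar A=A$ if $\mu r\ge\nu$. Otherwise $\kappa r<R_0$, and we put $\bar A=A^{z,\kappa r}$, which is admissible and depends only on $x_1$. In both cases
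$$\langle|A-\bar A|\rangle_B\le r^{-d}\int_{\Gamma_{\kappa r}(z)}|A-\bar A|\,dx+N\int_{|x|\ge\kappa}\omega\,dx\le N\kappa^d\gamma+\frac N\kappa\le\frac N\kappa .$$
Since $A-\bar A$ is bounded, Hölder's inequality gives
$$\langle|A-\bar A|^2U^2\rangle_B\le N\kappa^{2/q-1}\langle U^q\rangle_B^{2/q}.$$

The function $u$ solves (3) with $\bar A$ in place of $A$ and $g+(\bar A-A)Du$ in place of $g$. Lemma 2 applies to this equation on $B$. By (2), the hypothesis of Lemma 3 therefore holds with
$$H=N\big(M(G^2)\big)^{1/2}+N\kappa^{1/q-1/2}\big(M(U^q)\big)^{1/q}.$$
As $2<q<p$, Lemma 3 and the maximal theorem give
$$\|U\|_p\le N\|G\|_p+N\kappa^{1/q-1/2}\|U\|_p .$$
Choose $\kappa$ so that the last coefficient is at most $1/2$. ∎

The rest is functional analysis. Let $X_p$ be $W^1_p(\mathbb R^d)$ with the norm $\|Du\|_p+\mu\|u\|_p$. Let $Y_p$ be the space of distributions $\operatorname{div}g+\mu h$ with $g,h\in L_p$, normed by the infimum of $\max(\|g\|_p,\|h\|_p)$ over all such representations. The space $X_p$ is reflexive, and $Y_p=(X_{p'})^*$ isometrically by the Hahn–Banach theorem. Define
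$$T_A:X_p\to Y_p,\qquad T_Au=\operatorname{div}(A\,Du)-\mu^2u .$$
Take $\kappa$ and $\gamma$ from Proposition 4 for the exponent $\max(p,p')$, and let $\mu\ge\nu\kappa/R_0$.

**The case $p\ge2$.** The matrices $A_s=(1-s)I+sA$, $0\le s\le1$, are admissible and satisfy (H). By Proposition 4,
$$\|u\|_{X_p}\le N\|T_{A_s}u\|_{Y_p}\qquad\text{uniformly in }s.$$
In particular $T_I=\Delta-\mu^2$ has closed range. By the Fourier transform this range contains the Schwartz functions, which are dense in $Y_p$. So $T_I$ is onto. By the method of continuity [7, Theorem 5.2], $T_A$ is invertible, and $\|T_A^{-1}\|\le N$.

**The case $p<2$.** The operator $T_A$ is the adjoint of $T_{A^{\mathsf T}}:X_{p'}\to Y_{p'}$, and $A^{\mathsf T}$ satisfies the same hypotheses as $A$. So again $T_A$ is invertible and $\|T_A^{-1}\|\le N$.

**Lower-order terms.** The map $u\mapsto\operatorname{div}(au)+b\cdot Du+cu$ has norm at most $N(\mu^{-1}+\mu^{-2})$ from $X_p$ to $Y_p$. Let $\lambda=\mu^2\ge\lambda_0:=N_2(1+R_0^{-2})$, with $N_2=N_2(d,p,\delta,K)$ large. A Neumann series then shows that $L-\lambda:X_p\to Y_p$ is invertible, with inverse bounded by $N$. Since
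$$\|\operatorname{div}g+f\|_{Y_p}\le\|g\|_p+\mu^{-1}\|f\|_p,$$
this proves (i) and (ii).

**Part (iii).** If $A=A(x_1)$, then (H) holds for every $R_0$. Hence $T_A$ is invertible, with $\|T_A^{-1}\|\le N$, for every $\mu>0$. For $\lambda=0$ the inequality in (i) is trivial. Theorem 1 is proved. ∎

**Remark.** The same proof gives two extensions known from [6]. It applies to systems satisfying the Legendre condition, where $A_{11}$ in Step 3 becomes an invertible matrix. It also allows the axis of the cylinder in (H) to depend on $z$ and $r$, because $\omega$ is radial and Lemma 3 involves no preferred direction.

## 5. Boundary value problems

This section is not needed for Theorem 1. It uses the standard reflection and flattening arguments, as in [5, §§6–7].

For a domain $\Omega$, let $\mathcal X_p$ be $\mathring W^1_p(\Omega)$ for the Dirichlet problem and $W^1_p(\Omega)$ for the conormal problem. A solution of $Lu-\lambda u=\operatorname{div}g+f$ is a function $u\in\mathcal X_p$ such that
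$$\int_\Omega(A\,Du+au-g)\cdot D\zeta\,dx=\int_\Omega\big(b\cdot Du+(c-\lambda)u-f\big)\zeta\,dx\qquad\text{for all }\zeta\in\mathcal X_{p'}. \tag{8}$$

**Corollary 5** ([5, Theorems 2.3 and 2.4]). *With $\gamma/2$ in place of $\gamma$, parts (i) and (ii) of Theorem 1 hold for both problems in $\Omega=\{x_1>0\}$.*

*Proof.* Let $\sigma=\operatorname{diag}(-1,1,\dots,1)$. Extend the coefficients and data from $\Omega$ by
$$A\circ\sigma=\sigma A\sigma,\quad a\circ\sigma=\sigma a,\quad b\circ\sigma=\sigma b,\quad c\circ\sigma=c,\quad g\circ\sigma=\pm\sigma g,\quad f\circ\sigma=\pm f.$$
Take the minus sign for the Dirichlet problem and the plus sign for the conormal problem. Splitting each cylinder at $x_1=0$ shows that the constant in (H) at most doubles.

If $u\circ\sigma=\pm u$, the whole-space identity with test function $\zeta$ is exactly (8) with test function $\zeta\pm\zeta\circ\sigma$. These test functions exhaust $\mathcal X_{p'}$. So the solutions in $\Omega$ are precisely the restrictions of whole-space solutions with this symmetry. The solution given by Theorem 1 has the symmetry, by uniqueness. ∎

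Now let $\Omega$ be a bounded domain. As in [5], assume (H) and the following for some $R_1>0$.

- The entries of $A$ have mean oscillation at most $\gamma$ on all balls of radius at most $R_1$ centered within distance $R_1$ of $\partial\Omega$.
- In each ball of radius $R_1$ centered on $\partial\Omega$, the domain is given in some orthonormal coordinates by $x_1>\ell(x')$, where $\ell$ has Lipschitz constant at most $\gamma$.

Let $\mathcal N$ and $\mathcal N^*$ be the kernels in $\mathcal X_2$ of $L$ and of its adjoint $L^*$.

**Corollary 6.** *Let $1<p<\infty$, and let $\gamma$ be sufficiently small in terms of $d,p,\delta,K$. Then $\mathcal N,\mathcal N^*\subset\mathcal X_p\cap\mathcal X_{p'}$. The operator $L:\mathcal X_p\to(\mathcal X_{p'})^*$ has kernel $\mathcal N$, and its range is the annihilator of $\mathcal N^*$. In particular, it is an isomorphism whenever it is one for $p=2$.*

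*Proof.* For $p=2$ this is the Fredholm alternative, which follows from the Lax–Milgram and Rellich theorems. Both kernels are finite dimensional. The case $p<2$ follows from the case $p>2$ for $L^*$, by the closed range theorem. Since $L^*$ has the same form as $L$, it remains to prove the following for $p>2$: if $u\in\mathcal X_2$ solves (8) with $\lambda=0$ and $f,g\in L_p$, then $u\in\mathcal X_p$.

First, the continuity argument of Section 4 also works from $X_2\cap X_s$ to $Y_2\cap Y_s$ for $s>2$. Indeed, both a priori estimates hold, and Schwartz functions are dense in $Y_2\cap Y_s$ by cutoff and mollification. Thus, under the hypotheses of Proposition 4 for the exponent $s$, uniqueness in $X_2$ gives
$$v\in X_2,\quad T_Av\in Y_s\quad\Longrightarrow\quad v\in X_s. \tag{9}$$

Suppose that $u\in\mathcal X_q$, where $2\le q<s\le p$ and $1/q-1/s<1/d$. We show that $u\in\mathcal X_s$. Finitely many such steps, with exponents depending only on $d$ and $p$, then finish the proof.

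Let $\eta$ be a smooth cutoff supported in a small ball. Testing (8) with $\eta\zeta$ shows that $\eta u$ solves $T_A(\eta u)=\operatorname{div}\tilde g+\tilde f$, with the same type of boundary condition. Here $\tilde f\in L_q$ and $\tilde g=\eta(g-au)+uA\,D\eta$, and both are supported in $\operatorname{supp}\eta$. By the Sobolev embedding, $\tilde g\in L_s$ and $L_q(\mathbb R^d)\subset Y_s$. If the ball lies in $\Omega$, then (9) with $\mu$ large gives $\eta u\in\mathcal X_s$.

If the ball is centered on $\partial\Omega$, use the volume-preserving change of variables $y=(x_1-\ell(x'),x')$. Its Jacobian matrix $J$ satisfies $|J-I|\le\gamma$. Hence the new matrix $\hat A=JAJ^{\mathsf T}$ has comparable ellipticity constants, and its mean oscillation is at most $N\gamma$ on small balls near $\operatorname{supp}\eta$.

Replace $\hat A$ by $\theta\hat A+(1-\theta)I$, where $0\le\theta\le1$ is a smooth cutoff equal to $1$ on $\operatorname{supp}\eta$ and supported near it. This leaves the equation unchanged, and the resulting matrix satisfies (H) with constant $N\gamma$ and some $R_0>0$. Reflecting as in Corollary 5 and applying (9), we again get $\eta u\in\mathcal X_s$. A finite partition of unity now gives $u\in\mathcal X_s$. ∎

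If $\operatorname{div}a+c\le0$ weakly, the Dirichlet problem is uniquely solvable for $p=2$ [7, Theorem 8.3]. Corollary 6 therefore gives [5, Theorem 2.7].

Corollary 6 likewise reduces the conormal problem of [5, Theorem 2.8] to $p=2$. We state it in terms of kernels because the interior sign condition in the arXiv version of that theorem does not by itself give the uniqueness asserted in its part (ii). For $A=I$, $a=e_1$, $b=0$ and $c=0$, the function $e^{-x_1}$ lies in $\mathcal N$.

## References

1. S.-S. Byun and L. Wang, *Elliptic equations with measurable coefficients in Reifenberg domains*, Adv. Math. 225 (2010), 2648–2673.
2. L. A. Caffarelli and I. Peral, *On $W^{1,p}$ estimates for elliptic equations in divergence form*, Comm. Pure Appl. Math. 51 (1998), 1–21.
3. M. Chipot, D. Kinderlehrer and G. Vergara-Caffarelli, *Smoothness of linear laminates*, Arch. Rational Mech. Anal. 96 (1986), 81–96.
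4. H. Dong, *Recent progress in the $L_p$ theory for elliptic and parabolic equations with discontinuous coefficients*, Anal. Theory Appl. 36 (2020), 161–199; arXiv:2006.03966.
5. H. Dong and D. Kim, *Elliptic equations in divergence form with partially BMO coefficients*, Arch. Ration. Mech. Anal. 196 (2010), 25–70; arXiv:0810.4716.
6. H. Dong and D. Kim, *Parabolic and elliptic systems in divergence form with variably partially BMO coefficients*, SIAM J. Math. Anal. 43 (2011), 1075–1098; arXiv:0902.0390.
7. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
8. D. Kim and N. V. Krylov, *Elliptic differential equations with coefficients measurable with respect to one variable and VMO with respect to the others*, SIAM J. Math. Anal. 39 (2007), 489–506.
9. I. Kim and J. Ryu, *Weighted $L_p$-theory for degenerate and singular elliptic equations with variably partially BMO coefficients*, arXiv:2612.10565 (2026).
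10. N. V. Krylov, *Parabolic and elliptic equations with VMO coefficients*, Comm. Partial Differential Equations 32 (2007), 453–475.
11. N. V. Krylov, *Second-order elliptic equations with variably partially VMO coefficients*, J. Funct. Anal. 257 (2009), 1695–1712.
12. Y. Y. Li and L. Nirenberg, *Estimates for elliptic systems from composite material*, Comm. Pure Appl. Math. 56 (2003), 892–925.
13. J. M. Martell, *Sharp maximal functions associated with approximations of the identity in spaces of homogeneous type and applications*, Studia Math. 161 (2004), 113–145.
14. Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005), 173–197.
15. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
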